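\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\newcommand{\Car}{\mathcal{C}_{ar}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}

\begin{document}
\title[Phase transitions for the Kendall estimator]{On the asymptotic normality of the Kendall estimator of multivariate Archimedean copulas and its phase transitions in the dimension}
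\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-dimensional Archimedean copula is now known to be determined by its Kendall distribution function. Inverting the empirical version of this function gives the nonparametric estimator of Genest, Ne\v{s}lehov\'a and Ziegel, and we study when this estimator obeys a central limit theorem. For $d\in\{3,4\}$ it is asymptotically normal at every Archimedean copula, singular ones included. For every $d\geq5$ it is not even $\sqrt n$-consistent at a topologically typical one. For generators with a regularly varying lower tail there is a second threshold, given by an explicit algebraic exponent $\beta$: the estimator is asymptotically normal if $\beta>\frac12$, and its error is of exact order $n^{-\beta+o(1)}$ if $\beta<\frac12$. At the independence copula and in the Gumbel, Frank and Joe families we have $\beta=1-\cos\frac{2\pi}{d-1}$, so $\sqrt n$-consistency fails for all $d\geq8$. At the Clayton copula with parameter $1$ the central limit theorem holds if, and only if, $d\leq26$.
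\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Archimedean copula
$$
C(x_1,\ldots,x_d)=\psi(\varphi(x_1)+\cdots+\varphi(x_d))
$$
depends on a single function of one variable, however large $d$ may be. One therefore hopes to estimate it from a univariate summary of the data. The classical choice is the Kendall distribution function $K$, the distribution function of $C(\bU)$ for $\bU\sim C$. Genest and Rivest \cite{GR} carried this out for $d=2$. For general $d$, Genest, Ne\v{s}lehov\'a and Ziegel \cite{GNZ} showed that a rank-based empirical version of $K$ is the Kendall distribution function of exactly one $d$-dimensional Archimedean copula $\hat C_n$. We call $\hat C_n$, and its function $\hat\varphi_n$, the \emph{Kendall estimator}.

Consistency of $\hat C_n$ hinges on whether $K$ determines $C$. This was proved for $d=3$ and conjectured for all $d$ in \cite{GNZ}. Kasper, Dietrich and Trutschnig \cite{KDT} expressed $K$, and with it the conjecture, in terms of Williamson measures. They also characterized convergence in the class $\Car^d$ of $d$-dimensional Archimedean copulas and showed how irregular $C$ and $K$ can be. Dietrich \cite{D} recently proved the conjecture.

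Inference also requires the size and the distribution of the estimation error. Kendall's process converges weakly under smoothness assumptions (\cite{BGGR}, see also \cite{vdVW}), but for $d\geq3$ the map $K\mapsto\varphi$ is given only implicitly, by a differential equation which is singular at the level $0$. We are not aware of a limit theorem for the Kendall estimator in any dimension $d\geq3$. We show that its behavior depends on the dimension in two ways.

\emph{First}, we make no assumption on $C$. Then $\sqrt n(\hat\varphi_n-\varphi)$ has a Gaussian limit for all $C\in\Car^d$ if, and only if, $d\leq4$ (Theorems \ref{th:low} and \ref{th:typical}). The positive half includes the singular copulas of \cite{KDT}, whose Kendall distributions have no density. For $d\geq5$ and a co-meager set of copulas, the error exceeds $n^{-\alpha}$ along a subsequence for every $\alpha>2/d$.

\emph{Second}, we assume that $-\varphi'$ is regularly varying at $0$ with index $-1-\theta$ for some $\theta\geq0$, as it is in the standard strict families. Let $1-\beta$ be the largest real part of a root $\zeta\neq1$ of
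\begin{equation}\label{eq:char}
\prod_{j=1}^{d-1}(\zeta+j\theta)=\prod_{j=1}^{d-1}(1+j\theta).
\end{equation}
The estimator is asymptotically normal if $\beta>\frac12$, and its error is $n^{-\beta+o_\PP(1)}$ if $\beta<\frac12$ (Theorem \ref{th:rv}). In the latter case $\hat C_n$ converges more slowly than the empirical copula, which makes no use of the model. For independent coordinates the exponent is about $0.38$ for $d=8$, $0.23$ for $d=10$ and $0.05$ for $d=20$. For $\theta=1$, eq.~\eqref{eq:char} is the characteristic equation of random $d$-ary search trees, and their phase change between $26$ and $27$ (\cite{MP,CH,CLP}) reappears here.

Section \ref{sec:prelim} introduces the estimator and writes the relation between $K$ and $\varphi$ as a first order system. Section \ref{sec:lin} linearizes this system away from the level $0$. The other three sections determine how much of the error made near that level survives: Section \ref{sec:low} for $d\leq4$, Section \ref{sec:typical} for typical copulas, and Section \ref{sec:rv} for regularly varying tails. Some calculations are deferred to the Appendix.

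\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $d\geq3$, $m:=d-1$ and $\II:=[0,1]$. The letter $I$ always denotes a non-degenerate compact subinterval of $(0,1)$, and $\|\cdot\|_I$ is the supremum norm on $I$. We write $\|\cdot\|_1$ for the norm of $L^1(\II)$ and $d_\infty$ for the uniform distance of copulas. Inequalities between vectors hold in every coordinate. Constants $c>0$ may change from line to line and never depend on the sample size $n$. The abbreviation w.h.p.\ stands for `with probability tending to one as $n\to\infty$'.

By \cite{MN} (see \cite[Theorem 5.1]{KDT}) the generators of elements of $\Car^d$ are the functions
$$
\psi(x)=\int_{(0,\infty)}(1-ux)_+^m\dd\gamma(u),
$$
where the \emph{Williamson measure} $\gamma$ is a probability measure on $(0,\infty)$. Unless stated otherwise, the pseudo-inverse $\varphi$ is normalized by $\varphi(\frac12)=1$. Convergence in $(\Car^d,d_\infty)$ is then equivalent to locally uniform convergence of $\varphi$ on $(0,1]$ and to weak convergence of $\gamma$ \cite[Theorems 4.1 and 5.8]{KDT}. We write $\psi^{(m)}$ for the left-hand derivative of $\psi^{(m-1)}$. The functions $(-1)^j\psi^{(j)}$, $j<m$, are convex. Hence, if functions with this property converge on an open interval, so do their derivatives of order less than $m$, locally uniformly, and their derivatives of order $m$ at the continuity points of the limit \cite[Lemma A.3]{KDT}.

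For $y\in(0,1)$, $x=\varphi(y)$ and $0\leq j\leq m$ set
\begin{equation}\label{eq:pj}
p_j(y):=\frac{(-x)^j\psi^{(j)}(x)}{j!}=\binom mj\int_{(0,1/x]}(ux)^j(1-ux)^{m-j}\dd\gamma(u)\in(0,1].
\end{equation}
These functions do not depend on the normalization. We have $p_0(y)=y$, $p_1=-\varphi/\varphi'$ and, by \cite[eq.~(3.7)]{KDT},
\begin{equation}\label{eq:K}
K=p_0+\cdots+p_m,\qquad \varphi(t)=\exp\Big(-\int_{1/2}^t\frac{\mathrm{d}y}{p_1(y)}\Big).
\end{equation}
The vector $\bp:=(p_1,\ldots,p_{m-1})$ is locally Lipschitz, and differentiating \eqref{eq:pj} gives
\begin{equation}\label{eq:ode}
p_j'=\frac{(j+1)p_{j+1}-jp_j}{p_1},\qquad 1\leq j\leq m-1.
\end{equation}
Differential equations are understood to hold almost everywhere. Eliminating $p_m$ by \eqref{eq:K} yields the closed system
\begin{equation}\label{eq:system}
\bp'=\mathbf F(y,\bp)+K(y)\,\mathbf B(\bp),\qquad \mathbf B(\bp)=(0,\ldots,0,m/p_1),
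\end{equation}
with $\mathbf F$ smooth on $(0,1)\times(0,\infty)^{m-1}$. A related first order system is used in \cite{D}. Objects belonging to other copulas $\tilde C,\hat C_n,C_n^\circ$ carry the same decoration as the copula.

The next lemma is due to \cite{GNZ}. We recall the proof because we need the last assertion.

\begin{Lemma}\label{lem:inv}
Let $G$ be the distribution function of a finitely supported law on $[0,1)$ with $G(y-)>y$ for all $y\in(0,1)$. Then $G$ is the Kendall distribution function of exactly one element of $\Car^d$. The restriction of the corresponding $\bp$ to $(0,y]$ depends only on the restriction of $G$ to $[0,y]$.
\end{Lemma}
\begin{proof}
Let $0=w_1<\cdots<w_k$ be the atoms of $G$ and $g_1,\ldots,g_k$ their masses. The Kendall distribution is the image of $\gamma$ under $u\mapsto\psi(1/u)$, a map which is strictly increasing on the support of $\gamma$. So we need $\gamma=\sum_i g_i\delta_{u_i}$ with $u_1<\cdots<u_k$ and $w_i=\sum_{j<i}g_j(1-u_j/u_i)^m$. As $u_i$ runs through $(u_{i-1},\infty)$, the sum increases strictly from $w_{i-1}$ to $G(w_i-)>w_i$. Thus the scale $u_1$ determines $u_2,u_3,\ldots$ one after the other. The last assertion follows from \eqref{eq:pj}.
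\end{proof}

The estimator only uses ranks, so we may assume that the sample $\bU_1,\ldots,\bU_n$ comes from $C$ itself. By \cite{MN} we can write
$$
\bU_i=(\psi(R_iS_{i1}),\ldots,\psi(R_iS_{id})),\qquad W_i:=C(\bU_i)=\psi(R_i)\sim K,
$$
where $1/R_i\sim\gamma$, and $\bS_i$ is independent of $R_i$ and uniform on the unit simplex. Both are functions of $\bU_i$, and $\PP(\bS_i>\mathbf x)=(1-\sum_kx_k)_+^m$ for $\mathbf x\geq\mathbf 0$. Set
$$
N_i:=\#\{j:\bU_j<\bU_i\}=\#\{j:R_j\bS_j>R_i\bS_i\},\qquad \hat W_i:=\frac{N_i}{n+1},
$$
and let $\hat K_n$ be the empirical distribution function of the $\hat W_i$. Since $\bU_j<\bU_i$ implies $N_j<N_i$, the $k$-th smallest count is at most $k-1$. Hence Lemma \ref{lem:inv} applies to $\hat K_n$, and this defines $\hat C_n$. Given $\bU_i$, the count $N_i$ is binomial with parameters $n-1$ and $W_i$. For $n\geq5$ we therefore have
\begin{equation}\label{eq:bin}
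\E\big((\hat W_i-W_i)^2\mid \bU_i\big)\leq \frac{2W_i}{n},\qquad \PP\big(\hat W_i\leq W_i/2\mid\bU_i\big)\leq e^{-nW_i/40}.
\end{equation}

Random variables or vectors $Z_n$ are \emph{asymptotically linear} if $Z_n=\frac1n\sum_i\iota(\bU_i)+o_\PP(n^{-1/2})$ for a centered, square integrable influence function $\iota$. We call the Kendall estimator \emph{asymptotically normal at $C$} if, for every $I$, the process $\sqrt n(\hat\varphi_n-\varphi)$ converges weakly with respect to $\|\cdot\|_I$ to a continuous centered Gaussian process $\mathbb G$, which may be degenerate. In that case the delta method shows that $\sqrt n(\hat C_n-C)(\mathbf x)$ converges weakly to $\big(\sum_k\mathbb G(x_k)-\mathbb G(C(\mathbf x))\big)/\varphi'(C(\mathbf x))$ on compact subsets of $\{\mathbf x\in(0,1)^d:C(\mathbf x)>0\}$. In order to cover the generator and the copula at once, lower bounds are stated for
$$
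\err_I(\tilde C,C):=\min\{\|\tilde\varphi-\varphi\|_I,\ d_\infty(\tilde C,C)\}.
$$

\section{Linearizing the Kendall equation away from the level zero}\label{sec:lin}

In this section $C\in\Car^d$ is arbitrary. No smoothness is needed, because $K$ enters \eqref{eq:system} linearly and is never differentiated. Let $M(y)$ be the Jacobian with respect to $\bp$ of the right-hand side of \eqref{eq:system} along the solution belonging to $C$. It is locally bounded. Let $\Phi(y,w)$ be the transition matrix of $\mathbf v'=M\mathbf v$, and put
$$
\Lambda_t\mathbf v:=\int_{1/2}^t\frac{v_1(y)}{p_1(y)^2}\dd y .
$$

\begin{Lemma}\label{lem:lin}
Suppose that $I$ contains $\frac12$ and $\eps$. There are $c,\delta>0$ with the following property. If $\tilde C\in\Car^d$, $\Delta:=\tilde\bp-\bp$ and $\nu:=|\Delta(\eps)|+\|\tilde K-K\|_1\leq\delta$, then $\|\Delta\|_I\leq c\nu$, and for all $t\in I$
\begin{gather*}
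\Big|\Delta(t)-\Phi(t,\eps)\Delta(\eps)-\int_\eps^t\Phi(t,w)\mathbf B(\bp(w))(\tilde K-K)(w)\dd w\Big|\leq c\nu^2,\\
|\tilde\varphi(t)-\varphi(t)-\varphi(t)\Lambda_t\Delta|\leq c\nu^2 .
\end{gather*}
\end{Lemma}
\begin{proof}
Fix a compact tube around the graph of $\bp|_I$ in the domain of $\mathbf F$. As long as $\tilde\bp$ stays in the tube,
$$
\Delta'=M\Delta+(\tilde K-K)\mathbf B(\bp)+O\big(|\Delta|^2+|\Delta||\tilde K-K|\big).
$$
Gronwall's inequality, applied on both sides of $\eps$, gives $|\Delta|\leq c\nu$. So the tube is never left if $\delta$ is small. Variation of constants yields the first estimate, and \eqref{eq:K} the second.
\end{proof}

For $\eps<\min\{t,\frac12\}$ it follows by Fubini's theorem that
\begin{equation}\label{eq:hte}
\Lambda_t\Delta=\Lambda_t\big(\Phi(\cdot,\eps)\Delta(\eps)\big)+\int_0^1h_{t,\eps}\,(\tilde K-K)\dd w+O(\nu^2),
\end{equation}
where $h_{t,\eps}$ does not depend on $\tilde C$, is bounded, and is continuous except at $\eps$. Conversely, an error in $\bp$ at one level is always visible in the generator and in the copula:

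\begin{Lemma}\label{lem:obs}
For every $I$ and $\eps\in(0,1)$ there is some $c$ such that all $\tilde C\in\Car^d$ satisfy
$$
|\tilde\bp(\eps)-\bp(\eps)|\leq c\big(\err_I(\tilde C,C)+\|\tilde K-K\|_1\big).
$$
\end{Lemma}
\begin{proof}
Otherwise there are $\tilde C_k$ for which the bracket is $o(\nu_k)$, where $\nu_k:=|\Delta_k(\eps)|$ is positive and bounded. Passing to a subsequence, either (a) $\|\tilde\varphi_k-\varphi\|_I=o(\nu_k)$ or (b) $d_\infty(\tilde C_k,C)=o(\nu_k)$. In both cases $\tilde\psi_k\to\psi$ in the interior of $\varphi(I)$, together with the derivatives of order less than $m$. So $\Delta_k\to0$ at an interior point of $I$, and Lemma \ref{lem:lin}, started at that point, gives $\nu_k\to0$. By the same lemma, along a further subsequence and locally uniformly on $(0,1)$,
$$
\Delta_k/\nu_k\to\mathbf v,\qquad (\tilde\varphi_k-\varphi)/\nu_k\to g,
$$
where $\mathbf v'=M\mathbf v$, $|\mathbf v(\eps)|=1$ and $g(t)=\varphi(t)\Lambda_t\mathbf v$.

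In case (a) we have $g=0$ on $I$. In case (b) the identity $\tilde\varphi_k(\tilde C_k(x_1,x_2,1,\ldots,1))=\tilde\varphi_k(x_1)+\tilde\varphi_k(x_2)$ shows that the continuous function $g\circ\psi$ is additive on $(0,\varphi(0))$. It vanishes at $1$, so again $g=0$. Thus $v_1=0$ on $I$. For $j\leq m-2$ the linearization of \eqref{eq:ode} reads $p_1v_j'=(j+1)v_{j+1}-jv_j-p_j'v_1$, and induction gives $\mathbf v=\mathbf 0$ on $I$. This contradicts $\mathbf v(\eps)\neq\mathbf 0$.
\end{proof}

Smooth functionals of Kendall's process converge without regularity conditions, as was observed in \cite{vdVW}. We need a quantitative version for slightly more general pseudo-observations. Let $\kappa:\II^d\times\II^d\to\II$ satisfy $\E(\kappa(\bU_1,\bU_2)\mid\bU_1)=W_1$. Let $V_i\in\II$ differ from $\frac1n\sum_{j\neq i}\kappa(\bU_i,\bU_j)$ by at most $\frac1n$, and let $G_n$ be the empirical distribution function of the $V_i$. The choice $\kappa(\mathbf x,\mathbf x')=\one\{\mathbf x'<\mathbf x\}$ covers $G_n=\hat K_n$.

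\begin{Lemma}\label{lem:proc}
Uniformly in $C$, we have $\max_i|V_i-W_i|\to0$ in probability and $\E\|G_n-K\|_1\leq cn^{-1/2}$. For bounded measurable $h$ set
$$
H(w):=\int_w^1h(y)\dd y,\qquad \iota_h(\mathbf x):=H(C(\mathbf x))-\E\big(h(W_1)\kappa(\bU_1,\mathbf x)\big).
$$
Then
$$
\int_0^1h\,(G_n-K)\dd w=\frac1n\sum_i\big(\iota_h(\bU_i)-\E\iota_h(\bU_1)\big)+T_n+T_n^*,
$$
where $T_n:=\frac1n\sum_i\big(H(V_i)-H(W_i)+h(W_i)(V_i-W_i)\big)$ and, with an absolute constant $c$,
$$
\E|T_n^*|\leq\frac cn\Big(\E|h(W_1)|+\big(\E\, W_1h(W_1)^2\big)^{1/2}\Big).
$$
If $h$ is fixed and almost surely continuous at $W_1$, the integral is asymptotically linear.
\end{Lemma}
\begin{proof}
Up to an error of at most $\frac2n$, the difference $V_i-W_i$ equals $\frac1n\sum_{j\neq i}(\kappa(\bU_i,\bU_j)-W_i)$. Given $\bU_i$, the summands are independent, bounded and centered, with variance at most $W_i$. Hoeffding's inequality gives the first claim. Comparing $G_n$ with the empirical distribution function of the $W_i$ gives the second.

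The integral equals $\frac1n\sum_iH(V_i)-\E H(W_1)$. The kernel $h(W_i)(\kappa(\bU_i,\bU_j)-W_i)$ is centered given $\bU_i$ and has second moment at most $\E\,W_1h(W_1)^2$. Replacing its $U$-statistic by the Hoeffding projection yields the expansion and the bound on $T_n^*$. Finally, the $i$-th term of $T_n$ is at most $|V_i-W_i|$ times the oscillation of $h$ between $W_i$ and $V_i$. Under the continuity assumption, the Cauchy--Schwarz inequality and dominated convergence give $\E|T_n|=o(n^{-1/2})$.
\end{proof}

\begin{Prop}\label{prop:crit}
Let $\hat\Delta:=\hat\bp-\bp$. Each of the following conditions implies that the Kendall estimator is asymptotically normal at $C$.
\begin{enumerate}
\item We have $\|\hat p_1-p_1\|_I=O_\PP(n^{-1/2})$ for every $I$, and for all $t\in(0,1)$ and $\delta>0$ there are asymptotically linear $Z_n^\delta$ with $\limsup_n\PP(\sqrt n\,|\Lambda_t\hat\Delta-Z_n^\delta|>\delta)\leq\delta$.
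\item We have $\hat\Delta(\eps)=O_\PP(n^{-1/2})$ for all small $\eps$, and for every $\delta>0$
$$
\lim_{\eps\downarrow0}\ \limsup_{n\to\infty}\ \PP\big(\sqrt n\,|\Phi(\tfrac12,\eps)\hat\Delta(\eps)|>\delta\big)=0 .
$$
\end{enumerate}
\end{Prop}
\begin{proof}
Assume (1). By \eqref{eq:K} we have $\hat\varphi_n(t)-\varphi(t)=\varphi(t)\Lambda_t\hat\Delta+O_\PP(1/n)$ uniformly on $I$. The processes $t\mapsto\sqrt n\Lambda_t\hat\Delta$ vanish at $\frac12$ and have stochastically bounded Lipschitz constants, so they are tight. Fix $t$ and let $\iota^\delta$ be the influence function of $Z_n^\delta$. A centered normal variable with variance $\E(\iota^\delta-\iota^{\delta'})^2$ exceeds $\delta+\delta'$ in modulus with probability at most $\delta+\delta'$. Hence $\iota^\delta$ converges in $L^2$ as $\delta\downarrow0$, and $\Lambda_t\hat\Delta$ is asymptotically linear with the limit as influence function. The finite-dimensional distributions therefore converge.

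Condition (2) implies (1) by Lemma \ref{lem:lin}, eq.~\eqref{eq:hte} and Lemma \ref{lem:proc}. Indeed, we may take $Z_n^\delta=\int h_{t,\eps}(\hat K_n-K)\dd w$ for a sufficiently small continuity point $\eps$ of $K$.
\end{proof}

\section{Asymptotic normality at every copula in dimensions three and four}\label{sec:low}

\begin{theorem}\label{th:low}
If $d\in\{3,4\}$, the Kendall estimator is asymptotically normal at every $C\in\Car^d$.
\end{theorem}

For $d=3$ we follow the idea of \cite{GNZ} and recover the bivariate Kendall distribution function $y+p_1(y)$ from $K$.

\begin{proof}[Proof of Theorem \ref{th:low} for $d=3$]
The system \eqref{eq:system} reads $(p_1^2)'=4(K-y)-6p_1$. So $\Gamma:=\hat p_1^2-p_1^2$ satisfies $\Gamma'=4(\hat K_n-K)-6\Gamma/(\hat p_1+p_1)$. By \eqref{eq:pj} we have $p_1(y),\hat p_1(y)\leq2\sqrt y$, hence $\Gamma(0+)=0$ and
$$
p_1(\eps)|\hat\Delta(\eps)|\leq|\Gamma(\eps)|\leq4\int_0^\eps|\hat K_n-K|\dd w .
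$$
We have $|\hat W_i\wedge\eps-W_i\wedge\eps|\leq2\sqrt\eps\,|\hat W_i^{1/2}-W_i^{1/2}|$, and by \eqref{eq:bin} this has mean at most $2\sqrt{2\eps/n}$. Comparing $\hat K_n$ with the empirical distribution function of the $W_i$, we see that the last integral has mean at most $4\sqrt{\eps/n}$. The linearized equation is $(p_1v)'=-3v$, so $|\Phi(\frac12,\eps)|\leq p_1(\eps)/p_1(\frac12)$ for $\eps<\frac12$. Thus Proposition \ref{prop:crit}(2) applies.
\end{proof}

For the rest of the section $d=4$. We first prove a stability inequality. It rests on the expression $\eta\eta''-\frac12(\eta')^2$, a classical tool for third order equations (see \cite{Lazer}). For $t\in(0,1)$ and $w,w'\in\II$ define
\begin{equation}\label{eq:J}
J_t(w,w'):=\int_0^t\big(|w'-w|-|y-w|\big)_+\,\frac{\varphi(t)}{\varphi(y)\,p_1(y)}\dd y .
\end{equation}
With $g(z):=\psi(\varphi(t)/z)$, the substitution $y=g(z)$ turns $J_t(w,w')$ into the integral of $(|w'-w|-|g(z)-w|)_+$ over $\{z\in(0,1):g(z)>0\}$.

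\begin{Lemma}\label{lem:energy}
Suppose that the Kendall distribution functions of $C,\tilde C\in\Car^4$ are the empirical distribution functions of $w_1,\ldots,w_n$ and $\tilde w_1,\ldots,\tilde w_n$, listed in any order. Then for every $t\in(0,1)$
$$
(\tilde p_1(t)-p_1(t))^2\leq\frac{12}n\sum_iJ_t(w_i,\tilde w_i).
$$
\end{Lemma}
\begin{proof}
Rescale both generators so that $\varphi(t)=\tilde\varphi(t)=1$. Then $z^3g(z)=\int(z-u)_+^3\dd\gamma(u)$. This function vanishes at $0$ together with two derivatives. Its third derivative is $6\gamma((0,z])$, which equals $\frac6n\sum_i\one\{g(z)>w_i\}$ for almost every $z$. The function $\eta(z):=z^3(\tilde g(z)-g(z))$ satisfies $\eta(1)=0$ and $\eta'(1)=\tilde p_1(t)-p_1(t)$. Consequently
$$
\eta'(1)^2=-2\int_0^1\eta'''\eta\dd z=\frac{12}n\sum_i\int_0^1\big(\one\{\tilde g>\tilde w_i\}-\one\{g>w_i\}\big)(g-\tilde g)\,z^3\dd z .
$$
The $i$-th integrand is positive only if $\tilde w_i<\tilde g<g\leq w_i$ or $w_i<g<\tilde g\leq\tilde w_i$. In both cases $g>0$, and the integrand is at most $|\tilde w_i-g|=|\tilde w_i-w_i|-|g-w_i|$.
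\end{proof}

We compare $\hat C_n$ with the copula $C_n^\circ$ which one could use if the radii were observed. Its generator, which we do not normalize, is $\psi_n^\circ(x):=\frac1n\sum_j(1-x/R_j)_+^3$. Put
$$
q_{ij}:=(1-R_i/R_j)_+^3,\quad W_i^\circ:=\frac1n\sum_jq_{ij},\quad v_i:=\frac1n\sum_jq_{ij}(1-q_{ij}),\quad e_i:=\frac{N_i}n-W_i^\circ .
$$
Then $K_n^\circ$ is the empirical distribution function of the $W_i^\circ$. Given all radii and $\bS_i$, the count $N_i$ is a sum of independent Bernoulli variables with parameters $q_{ij}$, so
\begin{equation}\label{eq:var}
\E(e_i^2\mid R_1,\ldots,R_n)=v_i/n .
\end{equation}
The next lemma is the key step. It shows that the sensitivity to the error $e_i$ is bounded by the reciprocal of the same quantity $v_i$.

\begin{Lemma}\label{lem:sens}
Almost surely, for all $t\in(0,1)$, we have $J_t^\circ(W_i^\circ,\hat W_i)\leq3e_i^2/v_i+1/n$ if $v_i>0$, and $J_t^\circ(W_i^\circ,\hat W_i)=0$ if $v_i=0$.
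\end{Lemma}
\begin{proof}
If $v_i=0$, then all $q_{ij}$ vanish and $W_i^\circ=\hat W_i=0$. Suppose that $v_i>0$. With $z_j:=\varphi_n^\circ(t)/R_j$ we have $g^\circ(z)=\frac1n\sum_j(1-z_j/z)_+^3$ and $g^\circ(z_i)=W_i^\circ$. Let $x,\lambda\in(0,1)$ and $q=(1-x)^3$. Since $1-q\leq3x$,
\begin{align*}
(1-\lambda x)^3-q&\geq3(1-x)^2x(1-\lambda)\geq q(1-q)(1-\lambda),\\
q-(1-x/\lambda)_+^3&\geq(1-x)^2\min\{1-x,\,x(1-\lambda)\}\geq\tfrac13\,q(1-q)(1-\lambda).
\end{align*}
Apply this with $x=z_j/z_i$ and sum over all $j$ with $z_j<z_i$. For $z\in(0,1)$ we obtain
$$
|g^\circ(z)-W_i^\circ|\geq\frac{v_i}3\,\frac{|z-z_i|}{\max\{z,z_i\}}\geq\frac{v_i}3\,|z-(z_i\wedge1)| .
$$
As $|\hat W_i-W_i^\circ|\leq|e_i|+\frac1n$, it follows that $J_t^\circ(W_i^\circ,\hat W_i)\leq\frac1n+\int_{\mathbb R}(|e_i|-v_i|z|/3)_+\dd z$, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low} for $d=4$]
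We verify Proposition \ref{prop:crit}(1). Let $\frac12\in I$, and choose $\eps>0$ with $2\eps<\min I$ such that $K$ is continuous at $\eps/2$. Define $V_i:=W_i^\circ$ if $W_i\leq\eps$ and $V_i:=\hat W_i$ otherwise, and let $\tilde K_n$ be the empirical distribution function of the $V_i$. Lemma \ref{lem:proc} applies to $K_n^\circ$, with the kernel $q_{ij}$, and to $\tilde K_n$, with the kernel which switches between $q_{ij}$ and $\one\{\bU_j<\bU_i\}$ according to $W_i$.

In particular, w.h.p.\ $\tilde K_n=K_n^\circ$ on $[0,\eps/2]$ and $\tilde K_n=\hat K_n$ on $[3\eps/2,1]$. Moreover, w.h.p.\ $\tilde K_n(y-)>y$ on $[\eps/2,2\eps]$, because $\|\tilde K_n-K\|_1\to0$ in probability and $K(y)\geq y+p_1(y)$. By Lemma \ref{lem:inv}, w.h.p.\ $\tilde K_n$ belongs to a copula $\tilde C_n\in\Car^4$, and $\tilde\bp=\bp^\circ$ on $(0,\eps/2]$.

Let $x_0:=\varphi(\eps/2)$. For $j\leq2$, the derivative $(\psi_n^\circ)^{(j)}(x)$ is a sample mean of functions which are bounded and Lipschitz in $x$ near $x_0$, uniformly in the radius. So $\sqrt n((\psi_n^\circ)^{(j)}-\psi^{(j)})$ is asymptotically equicontinuous there \cite[Example 19.7]{vdV}. Furthermore $\psi'(x_0)<0$, and $\psi''$ is differentiable at $x_0$ since $K$ is continuous at $\eps/2$. By the delta method, $\varphi_n^\circ(\eps/2)-x_0$ and then $(\bp^\circ-\bp)(\eps/2)$ are asymptotically linear. We now apply Lemma \ref{lem:lin} and eq.~\eqref{eq:hte} at the level $\eps/2$, together with Lemma \ref{lem:proc}. It follows that $\tilde p_1-p_1$ and $p_1^\circ-p_1$ are $O_\PP(n^{-1/2})$ uniformly on $[\eps/2,\max I]$, and that $\Lambda_t(\tilde\bp-\bp)$ is asymptotically linear for $t\in I$.

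By \eqref{eq:K}, w.h.p.\ the weight in \eqref{eq:J} formed with $\tilde C_n$ is therefore at most twice the weight formed with $C_n^\circ$, for all $t\in I$ and $y<t$. Apply Lemma \ref{lem:energy} to the pair $\tilde C_n,\hat C_n$. Indices with $W_i>\eps$ do not contribute, so Lemma \ref{lem:sens} gives, w.h.p.,
$$
\|\hat p_1-\tilde p_1\|_I^2\leq\frac{24}n\sum_{i:\,W_i\leq\eps,\ v_i>0}\Big(\frac{3e_i^2}{v_i}+\frac1n\Big).
$$
If $v_i>0$, then $R_i<\varphi(0)$ and thus $W_i>0$. By \eqref{eq:var} the right-hand side has mean at most $\frac{96}n\PP(0<W_1\leq\eps)$. This probability tends to $0$ with $\eps$, and both requirements of Proposition \ref{prop:crit}(1) follow.
\end{proof}

\section{Slow convergence at typical copulas from dimension five on}\label{sec:typical}

The space $(\Car^d,d_\infty)$ is homeomorphic to the set of normalized Williamson measures, which is closed in the Polish space of probability measures on $(0,\infty)$. Its co-meager subsets are therefore dense; see \cite{DT} for other properties of typical Archimedean copulas. Since $2/d<\frac12$ for $d\geq5$, the next result shows that Theorem \ref{th:low} extends to no higher dimension.

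\begin{theorem}\label{th:typical}
Let $d\geq5$. For all $C$ in a co-meager subset of $\Car^d$ we have
$$
\limsup_{n\to\infty}\ \PP\big(\err_I(\hat C_n,C)>n^{-\alpha}\big)=1\qquad\text{for every $I$ and every }\alpha>2/d .
$$
\end{theorem}

The idea is to place a small atom in front of a large atom of $\gamma$. The counts $N_i$ belonging to the large atom then fluctuate, and the estimator spreads this atom out.

\begin{Lemma}\label{lem:atom}
Let $d\geq5$ and $\alpha>2/d$, and let $C\in\Car^d$ have a finitely supported Williamson measure. There are $C_n\to C$ in $\Car^d$ such that, for a sample of size $n$ from $C_n$ and every $I$, w.h.p.\ $\err_I(\hat C_n,C_n)>n^{-\alpha}$.
\end{Lemma}
\begin{proof}
Fix $a$ with $2/d<a<\min\{\alpha,\frac12\}$ and put $\omega:=n^{a-1}=o(n^{-1/2})$. Let $u_1$ be the smallest atom of $\gamma$ and $\mu$ its mass. Let $C_n$ correspond to $(1-\omega)\gamma+\omega\delta_{u_1/2}$. Before normalization its generator differs from $\psi$ by at most $\omega$. Hence $d_\infty(C_n,C)$, $\|\varphi_n-\varphi\|_I$ and $\|K_n-K\|_1$ are $O(\omega)$, and Lemma \ref{lem:proc} gives $\|\hat K_n-K\|_1=O_\PP(n^{-1/2})$.

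Fix $0<\eps\leq2^{-m-1}\mu$ such that $K$ is constant on $[0,2\eps]$. Let $\mathcal A$ and $\mathcal M$ be the sets of observations coming from the atoms $u_1/2$ and $u_1$, respectively. W.h.p.\ we have $n\omega/2\leq|\mathcal A|\leq2n\omega$, $|\mathcal M|\geq\frac34\mu n$ and $\{i:\hat W_i\leq\eps\}=\mathcal A\cup\mathcal M$. In particular $\hat K_n(\eps)-K(\eps)=O_\PP(n^{-1/2})$. For $\tilde C\in\Car^d$ and $x=\tilde\varphi(\eps)$ consider
$$
\mathcal V(\tilde C):=\iint_{(0,1/x]^2}(ux-u'x)^2\dd\tilde\gamma(u)\dd\tilde\gamma(u').
$$
By \eqref{eq:pj} this is a fixed quadratic form in $\tilde p_0(\eps),\ldots,\tilde p_m(\eps)$, and $\mathcal V(C)=0$. So \eqref{eq:K} and Lemma \ref{lem:obs} yield
\begin{equation}\label{eq:V}
\mathcal V(\hat C_n)\leq c\,\err_I(\hat C_n,C_n)+O_\PP(n^{-1/2}).
\end{equation}
It suffices to show that w.h.p.\ $\mathcal V(\hat C_n)\geq cn^{-a}/\log^2n$.

We have $\hat\gamma_n=\frac1n\sum_i\delta_{\hat u_i}$ with $\hat W_i=\frac1n\sum_j(1-\hat u_j/\hat u_i)_+^m$. For $i\in\mathcal M$,
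$$
N_i=\sum_{j\in\mathcal A}\one\{\bS_j>\bS_i/2\}
$$
is conditionally binomial with parameters $|\mathcal A|$ and $2^{-m}$. By Hoeffding's inequality, w.h.p.\ all $\hat W_i$ with $i\in\mathcal M$ lie in an interval of length $L:=\sqrt{\omega/n}\,\log n$. Subtracting the smallest of them from $\hat W_k$ shows $\frac1n\sum_{j\in\mathcal M}(1-\hat u_j/\hat u_k)_+^m\leq L$ for $k\in\mathcal M$. By H\"older's inequality,
$$
\frac1n\sum_{j=1}^n(1-\hat u_j/\hat u_k)_+^{m-1}\leq2\omega+L^{(m-1)/m}\leq3\omega .
$$
The last step holds for large $n$ because $1-a<(m-1)/(m+1)$. For $i,k\in\mathcal M$ with $\hat u_i\leq\hat u_k$ we have $(1-u/\hat u_k)_+-(1-u/\hat u_i)_+\leq1-\hat u_i/\hat u_k$ for all $u>0$, and therefore
\begin{equation}\label{eq:spread}
\hat W_k-\hat W_i\leq3m\omega\,(\hat u_k-\hat u_i)/\hat u_k .
\end{equation}

Given the radii and $\bS_i\neq\bS_k$, the difference $N_i-N_k$ is a sum of $|\mathcal A|$ independent copies of a non-degenerate centered variable whose law does not depend on $n$. By the central limit theorem and dominated convergence, the probability of $|N_i-N_k|\leq\sqrt{n\omega}/\log n$ tends to $0$. So only $o_\PP(n^2)$ pairs in $\mathcal M$ satisfy this inequality. Let $\hat x:=\hat\varphi_n(\eps)$. Since $\hat\psi_n(\hat x)=\eps$, at most $2^m\eps n\leq\mu n/2$ indices have $\hat u_j\hat x\leq\frac12$. By \eqref{eq:spread}, w.h.p.\ at least $cn^2$ pairs in $\mathcal M$ satisfy $\hat x|\hat u_k-\hat u_i|\geq c/(\sqrt{n\omega}\,\log n)$. As $n\omega=n^a$, the required bound on $\mathcal V(\hat C_n)$ follows.
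\end{proof}

\begin{proof}[Proof of Theorem \ref{th:typical}]
For fixed $n$ the estimator is a function of the ranks, which take finitely many values. Ties have probability zero, so the probability of each rank configuration is continuous in $C$. Hence $C\mapsto\PP_C(\err_I(\hat C_n,C)>n^{-\alpha})$ is lower semicontinuous, and the set
$$
\bigcup_{n\geq k}\Big\{C\in\Car^d:\ \PP_C\big(\err_I(\hat C_n,C)>n^{-\alpha}\big)>1-\tfrac1k\Big\}
$$
is open. Finitely supported Williamson measures are dense, so this set is dense by Lemma \ref{lem:atom}. Intersect over all $k\in\mathbb N$, all rational $\alpha>2/d$ and all $I$ with rational endpoints.
\end{proof}

\section{Regularly varying generators and the exact rate of convergence}\label{sec:rv}

In this section we assume that, for some $\theta\in[0,\infty)$,
\begin{equation}\label{eq:RV}
\lim_{y\downarrow0}\frac{\varphi'(vy)}{\varphi'(y)}=v^{-1-\theta}\qquad\text{for all }v>0 .
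\end{equation}
This condition is familiar from the study of lower tail dependence \cite{CS}. It allows singular copulas and discontinuous $K$. Put
$$
\chi(\zeta):=\prod_{j=1}^m(\zeta+j\theta),\qquad \beta=\beta(d,\theta):=1-\max\{\operatorname{Re}\zeta:\ \chi(\zeta)=\chi(1),\ \zeta\neq1\}.
$$
By Lemma \ref{lem:roots} we have $\beta>0$. We state the main result and its consequences first and then prove it in several steps.

\begin{theorem}\label{th:rv}
Suppose that $C\in\Car^d$ satisfies \eqref{eq:RV}. Then the following holds for every $I$ and every $\eta>0$.
\begin{enumerate}
\item If $\beta>\frac12$, the Kendall estimator is asymptotically normal at $C$.
\item If $\beta\leq\frac12$, then w.h.p.\ $\|\hat\varphi_n-\varphi\|_I\leq n^{-\beta+\eta}$.
\item If $\beta<\frac12$, then w.h.p.\ $\err_I(\hat C_n,C)\geq n^{-\beta-\eta}$.
\end{enumerate}
\end{theorem}

\begin{Cor}\label{cor:families}
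\begin{enumerate}
\item Let $C$ be the independence copula, or a Gumbel, Frank, Joe or Ali--Mikhail--Haq copula with parameter in $[1,\infty)$, $(0,\infty)$, $[1,\infty)$ or $[0,1)$, respectively. The Kendall estimator is asymptotically normal at $C$ for $d\leq6$. For $d\geq8$ it is not $\sqrt n$-consistent, and
$$
\|\hat\varphi_n-\varphi\|_I=n^{-1+\cos(2\pi/(d-1))+o_\PP(1)} .
$$
\item At the Clayton copula with $\psi(x)=1/(1+x)$ the Kendall estimator is asymptotically normal for $d\leq26$ and is not $\sqrt n$-consistent for $d\geq27$.
\item For every $\theta\geq0$ we have $\beta(d,\theta)\to0$ as $d\to\infty$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) In these families $-y\varphi'(y)$ is slowly varying, so $\theta=0$ and $\chi(\zeta)=\zeta^{d-1}$.

(2) Here $\theta=1$ and the equation is $(\zeta+1)\cdots(\zeta+d-1)=d!$. The largest real part of a root other than $1$ is smaller than $\frac12$ for $d\leq26$ and larger than $\frac12$ for $d\geq27$; see \cite{MP,CH} and \cite[Section 2.2]{CLP}.

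(3) Let $\Sigma_d:=\sum_{j=1}^m(1+j\theta)^{-1}$, which tends to infinity. Then $\chi(1+z/\Sigma_d)/\chi(1)\to e^z$ locally uniformly. By Hurwitz' theorem there are roots $1+z_d/\Sigma_d$ with $z_d\to2\pi i$.
\end{proof}

To prove the theorem we pass to relative errors on a logarithmic scale. Define $Q_j(\zeta):=\prod_{i=0}^{j-1}(\zeta+i\theta)$. Induction on $m$ shows, with $0^0=1$,
\begin{equation}\label{eq:sum}
\sum_{j=0}^m\theta^{m-j}\frac{Q_j(\zeta)}{j!}=\frac{\chi(\zeta)}{m!}.
\end{equation}
By Lemma \ref{lem:tails}, $K$ and all $p_j$ are regularly varying at $0$ with index $1$, and as $y\downarrow0$
\begin{equation}\label{eq:coef}
b:=\frac y{p_1}\to\theta,\qquad a_j:=\frac{(j+1)\,y\,p_{j+1}}{p_1p_j}\to1+j\theta,\qquad \pi_j:=\frac{p_j}K\to\frac{m!\,\theta^{m-j}Q_j(1)}{j!\,\chi(1)} .
\end{equation}
The limit of $\pi_m$ is positive. For $s=\log y$ set
$$
\rho_j(s):=\frac{\hat p_j(y)}{p_j(y)}-1,\qquad \br:=(\rho_1,\ldots,\rho_{m-1}),\qquad f(s):=\frac{\hat K_n(y)}{K(y)}-1 .
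$$
With a dot denoting the derivative in $s$, equations \eqref{eq:ode} and \eqref{eq:K} become
$$
\dot\rho_j=\frac{a_j(1+\rho_{j+1})-jb(1+\rho_j)}{1+\rho_1}-(a_j-jb)(1+\rho_j),\qquad \sum_{j=1}^m\pi_j\rho_j=f .
$$
Eliminating $\rho_m$ we get
\begin{equation}\label{eq:rho}
\dot\br=A(s)\br+\mathbf N(s,\br)+\frac{f}{1+\rho_1}\,\mathbf k(s),\qquad \mathbf k:=(0,\ldots,0,a_{m-1}/\pi_m).
\end{equation}
For $s\leq-1$ the functions $A$ and $\mathbf k$ are bounded, $\mathbf N(s,\mathbf 0)=\mathbf 0$, and $|\partial_{\br}\mathbf N(s,\br)|\leq c|\br|$ in a fixed ball around $\mathbf 0$. As $s\to-\infty$, the matrix $A(s)$ tends to the matrix $A_\infty$ of the system
\begin{equation}\label{eq:limit}
\dot\rho_j=(1+j\theta)(\rho_{j+1}-\rho_j)-\rho_1,\qquad \sum_{j=1}^m\theta^{m-j}\frac{Q_j(1)}{j!}\rho_j=0 .
\end{equation}
If $\chi(\zeta)=\chi(1)$ and $\zeta\neq1$, then \eqref{eq:sum} shows that $\rho_j=Q_j(\zeta)/Q_j(1)-1$ defines an eigenvector of $A_\infty$ with eigenvalue $\zeta-1$. By Lemma \ref{lem:roots} these are $m-1$ distinct eigenvalues. So $A_\infty$ is normal with respect to a suitable scalar product, for which $\langle\br,A_\infty\br\rangle\leq-\beta\langle\br,\br\rangle$. In particular, for every $\beta'<\beta$ the transition matrix $\Psi$ of $A(\cdot)$ satisfies
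\begin{equation}\label{eq:Psi}
\|\Psi(s,\sigma)\|\leq c_{\beta'}\,e^{-\beta'(s-\sigma)},\qquad\sigma\leq s\leq-1 .
\end{equation}
Also note that $\Phi(e^s,e^\sigma)=\operatorname{diag}(\bp(e^s))\,\Psi(s,\sigma)\operatorname{diag}(\bp(e^\sigma))^{-1}$.

We next bound the forcing $f$. Potter's bounds \cite[Theorem 1.5.6]{BGT} and a dyadic decomposition give
\begin{equation}\label{eq:mom}
\E(W_1\vee y)^{-a}\leq c_a\,K(y)\,y^{-a}\qquad\text{for }a>1,\ y\in(0,1].
\end{equation}

\begin{Lemma}\label{lem:noise}
For $-\log n\leq s\leq-1$ we have $\E\int_s^{s+1}|f|\dd\sigma\leq c\,(ne^s)^{-1/2}$.
\end{Lemma}
\begin{proof}
With $y=e^s$ we have to show $\E\int_y^{ey}|\hat K_n-K|\dd w\leq cK(y)\sqrt{y/n}$. The empirical distribution function of the $W_i$ satisfies this bound, since its variance at $w$ is at most $K(w)/n\leq K(w)^2/(nw)$. It remains to consider
$$
\int_y^{ey}\big|\one\{\hat W_1\leq w\}-\one\{W_1\leq w\}\big|\dd w .
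$$
By \eqref{eq:bin} its conditional mean is at most $c\sqrt{y/n}$ if $W_1\leq2ey$, and at most $ey\,e^{-nW_1/40}\leq cy(nW_1)^{-2}$ otherwise. Now use $K(2ey\wedge1)\leq cK(y)$, eq.~\eqref{eq:mom} and $ny\geq1$.
\end{proof}

At levels of order $1/n$ the forcing is not small, and linearization is of no use. The next lemma shows that $d$-monotonicity drives the solution into the linear regime regardless of what happens at those levels.

\begin{Lemma}\label{lem:trap}
For every $\delta>0$ there is some $T\geq1$ with the following property. If $\tilde C\in\Car^d$, $s\leq-T$ and $\int_{s-T}^{s+1}|\tilde K(e^\sigma)/K(e^\sigma)-1|\dd\sigma\leq1/T$, then $|\tilde p_j(e^s)/p_j(e^s)-1|\leq\delta$ for all $j<m$.
\end{Lemma}
\begin{proof}
Let $\tilde C_k$ and $y_k=e^{s_k}$ satisfy the hypotheses with $T=k$. We show $\tilde p_{k,j}(y_k)/p_j(y_k)\to1$. Put $b_k:=b(y_k)$ and
$$
g_k(z):=\frac{\tilde\psi_k\big(\tilde\varphi_k(y_k)(1+b_kz)\big)}{y_k}\quad(z\geq0),\qquad G_k(v):=\frac{b_k^m\tilde K_k(y_kv)}{y_k}.
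$$
By Lemma \ref{lem:tails}, eq.~\eqref{eq:sum} and the hypothesis, $G_k(v)\to v\chi(1)/m!$ in $L^1_{loc}(0,e)$. By monotonicity the convergence is uniform on $[0,1]$. Eq.~\eqref{eq:K} for $\tilde C_k$ says that for almost every $z\geq0$
$$
\sum_{j=0}^mb_k^{m-j}(1+b_kz)^j\,\frac{(-1)^jg_k^{(j)}(z)}{j!}=G_k(g_k(z))\,\one\{g_k(z)>0\}.
$$
All summands are non-negative and $0\leq g_k\leq g_k(0)=1$. So the $g_k^{(m)}$ are uniformly bounded, and by the Landau--Kolmogorov inequality on the half-line so are the derivatives of lower order. Hence $(g_k)$ is relatively compact in $C^{m-1}_{loc}[0,\infty)$. Every limit point $g$ satisfies $0\leq g\leq g(0)=1$ and
$$
\sum_{j=0}^m\theta^{m-j}(1+\theta z)^j\,\frac{(-1)^jg^{(j)}(z)}{j!}=\frac{\chi(1)}{m!}\,g(z).
$$
Let $t:=\theta^{-1}\log(1+\theta z)$, with $t:=z$ if $\theta=0$. By \eqref{eq:sum} and Lemma \ref{lem:roots} we have $g=\sum_\zeta c_\zeta e^{-\zeta t}$, the sum running over the $m$ roots of $\chi(\zeta)=\chi(1)$.

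Let $r$ be the smallest real part of a root with $c_\zeta\neq0$. As $t\to\infty$, the function $e^{rt}g$ equals a non-zero real trigonometric polynomial plus $o(1)$. If $r<0$, then $g$ is unbounded. If $0\leq r<1$, the roots involved are not real, so the polynomial has mean zero and $g$ takes negative values. Both are impossible, whence $g=e^{-t}$. Therefore $j!\,b_k^j\,\tilde p_{k,j}(y_k)/y_k=(-1)^jg_k^{(j)}(0)\to Q_j(1)$, and Lemma \ref{lem:tails} completes the proof.
\end{proof}

\begin{Lemma}\label{lem:apriori}
Let $0<\beta'<\beta$. There are $c$ and $s_*\leq-1$ with $K(e^{s_*})<1$ such that, for every $\eta\in(0,1)$ and $s_1:=(\eta-1)\log n$, w.h.p.
$$
|\br(s)|\leq c\,e^{-\beta'(s-s_1)}+c\int_{s_1}^se^{-\beta'(s-\sigma)}|f(\sigma)|\dd\sigma\qquad\text{for all }s\in[s_1,s_*].
$$
\end{Lemma}
\begin{proof}
Use the norm for which $A_\infty$ is normal. By \eqref{eq:rho} there is a $\delta>0$ such that $\frac{\mathrm d}{\mathrm ds}|\br|\leq-\beta'|\br|+c|f|$ whenever $|\br|\leq\delta$ and $s$ is sufficiently negative. For fixed $T$, Lemma \ref{lem:noise} gives $\int_{s_1-T}^0|f|\dd\sigma=O_\PP(n^{-\eta/2})$. So by Lemma \ref{lem:trap}, for sufficiently negative $s_*$, w.h.p.\ $|\br|\leq\delta$ on all of $[s_1,s_*]$. It remains to integrate the differential inequality.
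\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rv}, assertions (1) and (2)]
If $\beta>\frac12$, choose $\beta'<\beta$ and $\eta$ with $\beta'(1-\eta)>\frac12$. For $\eps\leq e^{s_*}$, eq.~\eqref{eq:Psi} and Lemma \ref{lem:apriori} give, w.h.p.,
$$
|\Phi(\tfrac12,\eps)\hat\Delta(\eps)|\leq c\,\eps^{\beta'}|\br(\log\eps)|\leq c\,n^{-\beta'(1-\eta)}+c\int_{s_1}^{\log\eps}e^{\beta'\sigma}|f|\dd\sigma,
$$
with $c$ independent of $\eps$. By Lemma \ref{lem:noise} the integral has mean at most $cn^{-1/2}\eps^{\beta'-1/2}$. So Proposition \ref{prop:crit}(2) applies.

If $\beta\leq\frac12$, the same two lemmas give $\br(s_*)=O_\PP(n^{-\beta'(1-\eta)})$. By Lemma \ref{lem:lin} this bound carries over to $\|\hat\varphi_n-\varphi\|_I$. Since $\beta'<\beta$ and $\eta$ are arbitrary, assertion (2) follows.
\end{proof}

For the lower bound we have to exclude that the errors made at low levels cancel. The nonlinear term in \eqref{eq:rho} may be larger than the forcing, so we do not expand $\br$ itself. Instead we compare two samples which agree at the lowest levels.

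\begin{proof}[Proof of Theorem \ref{th:rv}, assertion (3)]
Take $s_*$ from Lemma \ref{lem:apriori} with $\beta'=\beta/2$, and put $y_*:=e^{s_*}$. We may assume $\eta<\frac12-\beta$. Set
$$
y_0:=n^{\eta-1},\qquad s_0:=\log y_0,\qquad \eta_0:=\eta\beta/10,\qquad \tau_n:=n^{-1/2}y_0^{\beta-1/2}\geq n^{-\beta-\eta/2}.
$$
Below, $n^{o(1)}$ stands for deterministic factors.

\emph{Step 1: Resampling.} Let $\bar\bU_i:=\bU_i$ if $W_i\leq y_0$. Otherwise draw $\bar\bU_i$ independently from the law of $\bU_1$ given $W_1>y_0$. The pairs $(\bU_i,\bar\bU_i)$ are independent and identically distributed, and each is exchangeable. Objects computed from the second sample carry a bar, and $\mathbf D:=\br-\bar\br$. We will prove that
\begin{equation}\label{eq:goal}
\text{w.h.p.}\qquad|\mathbf D(s_*)|\geq c\,\tau_nn^{-\eta_0}.
\end{equation}
This suffices. Given the retained observations and their indices, the two samples are independent and have the same law. So by Jensen's inequality
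$$
\PP\big(|\br(s_*)|\leq n^{-\beta-3\eta/4}\big)^2\leq\PP\big(|\mathbf D(s_*)|\leq2n^{-\beta-3\eta/4}\big)\to0,
$$
and Lemma \ref{lem:obs} together with $\|\hat K_n-K\|_1=O_\PP(n^{-1/2})$ yields the assertion.

\emph{Step 2: Linearizing the difference.} Observations with $W_i\leq y_0$ have the same count in both samples. By \eqref{eq:bin}, w.h.p.\ all other pseudo-observations exceed $y_0/2$. Then the two empirical Kendall distribution functions agree on $[0,y_0/2]$, and $\mathbf D(s_0-1)=\mathbf 0$ by Lemma \ref{lem:inv}. In the rest of this step, integrals and suprema are taken over $[s_0-1,s_*]$. Lemma \ref{lem:noise}, and Lemma \ref{lem:apriori} with $\eta/2$ in place of $\eta$, give
\begin{align*}
X&:=\int e^{\beta\sigma}(|f|+|\bar f|)\dd\sigma=O_\PP(\tau_n),\\
Y&:=\log n\cdot\sup(|\br|+|\bar\br|)+\int|\bar f|\dd\sigma=O_\PP(n^{-\eta\beta/4}\log n).
\end{align*}
By \eqref{eq:rho}, w.h.p.\ $\dot{\mathbf D}=A\mathbf D+(f-\bar f)\mathbf k+\mathbf r$ with
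$$
|\mathbf r|\leq c\,(|\br|+|\bar\br|+|\bar f|)\,|\mathbf D|+c\,|\br|\,|f-\bar f| .
$$
For $Z:=\sup e^{\beta s}|\mathbf D(s)|$ this implies $\int e^{\beta\sigma}|\mathbf r|\dd\sigma\leq cY(Z+X)$. On our interval \eqref{eq:Psi} yields $\|\Psi(s,\sigma)\|\leq n^{o(1)}e^{-\beta(s-\sigma)}$. Variation of constants gives $Z\leq n^{o(1)}(X+Y(Z+X))$, and hence $Z=O_\PP(n^{o(1)}\tau_n)$. Let $\xi$ be the solution of $\dot\xi=-\xi A$ from Lemma \ref{lem:adjoint}. Integrating the derivative of $\xi\mathbf D$, we obtain
\begin{equation}\label{eq:step2}
\xi(s_*)\mathbf D(s_*)=\int(f-\bar f)\,\xi\mathbf k\dd\sigma+O_\PP(\tau_nn^{-2\eta_0}).
\end{equation}

\emph{Step 3: Reduction to independent summands.} In the variable $y$, the integral in \eqref{eq:step2} is the integral over $[y_0/2,y_*]$ of the difference of the two empirical Kendall distribution functions against
\begin{equation}\label{eq:h0}
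h_0(y):=\frac{m\,\xi_{m-1}(\log y)}{p_1(y)\,p_{m-1}(y)} .
\end{equation}
Let $h$ be the product of $h_0$ and the continuous function which equals $1$ on $[y_0/2,y_*/2]$, vanishes outside $[y_0/4,y_*]$ and is linear on the two remaining intervals. Replacing $h_0$ by $h$ costs $O_\PP(n^{-1/2})$. By Lemma \ref{lem:adjoint}, $h$ is Lipschitz and
\begin{equation}\label{eq:hbound}
|h(w)|+(w\vee y_0)\,|h'(w)|\leq n^{o(1)}(w\vee y_0)^{\beta-2}.
\end{equation}
Apply Lemma \ref{lem:proc} to both samples. W.h.p.\ $\hat W_i\vee y_0\geq(W_i\vee y_0)/2$ for all $i$, and then
$$
|T_n|\leq n^{o(1)}\,\frac1n\sum_i(W_i\vee y_0)^{\beta-3}(\hat W_i-W_i)^2 .
$$
We have $K(y_0)=y_0n^{o(1)}$. So by \eqref{eq:bin}, \eqref{eq:mom} and \eqref{eq:hbound}, both $T_n$ and $T_n^*$ are $O_\PP(n^{o(1)}y_0^{\beta-1}/n)=O_\PP(\tau_nn^{-\eta/2+o(1)})$. Altogether
\begin{equation}\label{eq:step3}
\xi(s_*)\mathbf D(s_*)=\frac1n\sum_i\big(\iota_h(\bU_i)-\iota_h(\bar\bU_i)\big)+O_\PP(\tau_nn^{-2\eta_0}),
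\end{equation}
where $\iota_h(\mathbf x)=H(C(\mathbf x))-\E(h(W_1)\one\{\mathbf x<\bU_1\})$.

\emph{Step 4: Many summands are large.} By Lemma \ref{lem:adjoint} there is an interval $\mathcal J\subseteq(y_0,ey_0)$ of length $cy_0$ on which $|H|\geq2\lambda_n$, where $\lambda_n=n^{o(1)}y_0^{\beta-1}$. Regular variation of $K$ gives $\PP(W_1\in\mathcal J)\geq cK(y_0)\geq cy_0$ for large $n$.

The second term of $\iota_h$ is small near the boundary of the simplex. Indeed, let $\mathbf x$ have $C(\mathbf x)>y_0$ and first angular coordinate at most $n^{-\eta_0}$. Then $\mathbf x<\bU_1$ implies $W_1>y_0$ and $R_1S_{11}<\varphi(y_0)n^{-\eta_0}$. Given $W_1=w\in(y_0,y_*]$, by Potter's bounds this event has probability at most
$$
\min\Big\{1,\ m\,n^{-\eta_0}\frac{\varphi(y_0)}{\varphi(w)}\Big\}\leq\Big(c\,n^{-\eta_0}(w/y_0)^{1+\theta}\Big)^{1/(2+2\theta)} .
$$
By \eqref{eq:hbound}, and \eqref{eq:mom} with $a=\frac32-\beta>1$, the second term of $\iota_h(\mathbf x)$ is at most $n^{-\eta_0/(2+2\theta)+o(1)}y_0^{\beta-1}=o(\lambda_n)$ in modulus. On the other hand, $\iota_h(\mathbf x)=0$ if $C(\mathbf x)>y_*$.

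So for large $n$ the $i$-th summand in \eqref{eq:step3} has modulus at least $\lambda_n$ on the event $\{W_i\in\mathcal J,\ S_{i1}\leq n^{-\eta_0},\ \bar W_i>y_*\}$. This event has probability at least $cy_0n^{-\eta_0}$. Hence w.h.p.\ at least $k_n:=c\,n^{\eta-\eta_0}$ summands have modulus at least $\lambda_n$.

\emph{Step 5: Anti-concentration.} The summands are independent and symmetric, so given their moduli their signs are independent and fair. We use the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos}: a sum with independent fair signs, at least $k$ of whose terms have modulus at least $\lambda$, lies in $[-L,L]$ with probability at most $(L/\lambda+2)k^{-1/2}$. For $L:=n\tau_nn^{-\eta_0}$ we have $L/(\lambda_n\sqrt{k_n})=n^{-\eta_0/2+o(1)}\to0$. Thus w.h.p.\ the average in \eqref{eq:step3} exceeds $\tau_nn^{-\eta_0}$ in modulus, which proves \eqref{eq:goal}.
\end{proof}

\begin{Rem}
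The slow rates are caused by inverting the $d$-dimensional Kendall distribution function and not by the model. All margins of $C$ of dimension at least two have the same generator. By Theorem \ref{th:low}, the Kendall estimator computed from any three or four coordinates is therefore asymptotically normal for every $C\in\Car^d$ and every $d$, although the resulting generator need not be $d$-monotone. This supports the use of low-dimensional margins, which was proposed for pairs in \cite{ND}.
\end{Rem}

\begin{Rem}
Two questions are left open. In the critical case $\beta=\frac12$, which includes independence for $d=7$, we obtain the bound $n^{-1/2+o(1)}$ but do not decide asymptotic normality. For $\beta<\frac12$ we determine the exponent but not the asymptotic law. The analogy with search trees suggests that the rescaled error oscillates in $\log n$.
\end{Rem}

\appendix

\section{Characteristic roots, tails and adjoint solutions: Calculations}

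We keep the notation of Section \ref{sec:rv} and assume \eqref{eq:RV}.

\begin{Lemma}\label{lem:roots}
The roots of $\chi(\zeta)=\chi(1)$ are simple. Every root $\zeta\neq1$ satisfies $\operatorname{Re}\zeta<1$ and $\zeta\notin[0,1)$.
\end{Lemma}
\begin{proof}
All zeros of $\chi'$ lie in $[-m\theta,-\theta]$, where $|\chi|\leq m!\,\theta^m<\chi(1)$. If $\operatorname{Re}\zeta\geq1$ and $\zeta\neq1$, then $|\zeta+j\theta|>1+j\theta$ for all $j$. Finally, $\chi$ is strictly increasing on $[0,\infty)$.
\end{proof}

\begin{Lemma}\label{lem:tails}
The function $b(y)=y/p_1(y)$ is slowly varying at $0$ and tends to $\theta$, and
$$
\lim_{y\downarrow0}\frac{j!\,b(y)^jp_j(y)}{y}=Q_j(1),\qquad0\leq j\leq m .
$$
Consequently \eqref{eq:coef} holds, and $K$ and all $p_j$ are regularly varying with index $1$.
\end{Lemma}
\begin{proof}
Let $\ell(y):=-y\varphi'(y)$, so that $b=\ell/\varphi$. By Karamata's theorem \cite[Propositions 1.5.8 and 1.5.9a]{BGT}, $\varphi$ is regularly varying with the same index $-\theta$ as $\ell$, and $b\to\theta$. The convergence in \eqref{eq:RV} is locally uniform, so $(\varphi(vy)-\varphi(y))/\ell(y)\to\int_v^1w^{-1-\theta}\dd w$. Inverting these monotone functions gives
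$$
\psi\big(\varphi(y)+\ell(y)z\big)/y\ \to\ (1+\theta z)^{-1/\theta}
$$
for $z$ near $0$, where the limit is $e^{-z}$ if $\theta=0$. By convexity the derivatives of order $j\leq m$ at $z=0$ converge as well, and this is the displayed claim. The remaining assertions follow from \eqref{eq:K} and \eqref{eq:sum}.
\end{proof}

The first part of the last lemma is a case of Perron's theorem on asymptotically constant linear systems.

\begin{Lemma}\label{lem:adjoint}
The equation $\dot\xi=-\xi A(s)$ for row vectors has a solution on $(-\infty,-1]$ with $|\xi(s)|=e^{\beta s+o(s)}$ as $s\to-\infty$. The function $h_0$ in \eqref{eq:h0} is locally Lipschitz, and as $y\downarrow0$:
\begin{enumerate}
\item $|h_0(y)|+y|h_0'(y)|\leq y^{\beta-2+o(1)}$.
\item Every primitive of $h_0$ on $(y,ey)$ has modulus at least $y^{\beta-1+o(1)}$ on some subinterval of length $cy$, where $c>0$ and the term $o(1)$ do not depend on the primitive.
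\end{enumerate}
\end{Lemma}
\begin{proof}
Use coordinates in which $A_\infty$ is normal, and the time $t=-s$, so that $\mathrm d\xi/\mathrm dt=\xi A(-t)$. Write $\xi=\xi^1+\xi^2$, where $\xi^1$ is the component belonging to the eigenvalues with real part $-\beta$. For some $\delta>0$, as $t\to\infty$,
$$
\tfrac{\mathrm d}{\mathrm dt}|\xi^1|=-\beta|\xi^1|+o(1)|\xi|,\qquad \tfrac{\mathrm d}{\mathrm dt}|\xi^2|\leq-(\beta+\delta)|\xi^2|+o(1)|\xi| .
$$
So the cone $|\xi^2|\leq|\xi^1|$ is invariant for large $t$, and a non-zero solution started in it has the required growth. Assertion (1) follows because $|\dot\xi|\leq c|\xi|$, $p_j(y)=y^{1+o(1)}$, and $yp_j'/p_j=a_j-jb$ is bounded for $j<m$.

For (2) let $\vartheta(y):=|\xi(\log y)|/(p_1(y)p_{m-1}(y))=y^{\beta-2+o(1)}$. The functions $v\mapsto h_0(vy)/\vartheta(y)$ on $[1,e]$ are uniformly bounded and uniformly Lipschitz. Each of their limit points as $y\downarrow0$ has the form $mv^{-2}\xi^\infty_{m-1}(\log v)$, where $\xi^\infty$ is a non-zero solution of $\dot\xi=-\xi A_\infty$.

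Such a limit cannot vanish identically. Indeed, by \eqref{eq:limit} the column $k\geq2$ of $A_\infty$ has non-zero entries only in the rows $k-1$, $k$ and $m-1$, and the entry in row $k-1$ is $1+(k-1)\theta>0$. So $\xi^\infty_{m-1}\equiv0$ would successively give $\xi^\infty_{m-2}\equiv\cdots\equiv\xi^\infty_1\equiv0$.

By compactness there is thus some $c>0$ such that, for all small $y$, we have $|h_0|\geq c\vartheta(y)$ on a subinterval of $(y,ey)$ of length $3cy$. Every primitive is monotone there and changes by at least $c^2y\vartheta(y)$ across the middle third. Hence its modulus is at least $\frac12c^2y\vartheta(y)$ on one of the outer thirds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGGR} P. Barbe, C. Genest, K. Ghoudi, B. R\'emillard, On Kendall's process, \emph{J. Multivariate Anal.} 58 (2996), 197--229.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
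\bibitem{CS} A. Charpentier, J. Segers, Lower tail dependence for Archimedean copulas: characterizations and pitfalls, \emph{Insurance Math. Econom.} 40 (2007), 525--532.
\bibitem{CLP} B. Chauvin, Q. Liu, N. Pouyanne, Limit distributions for multitype branching processes of $m$-ary search trees, arXiv:1112.0256.
\bibitem{CH} H.-H. Chern, H.-K. Hwang, Phase changes in random $m$-ary search trees and generalized quicksort, \emph{Random Structures Algorithms} 19 (2001), 316--358.
\bibitem{D} N. P. Dietrich, Archimedean copulas are uniquely determined by their Kendall distribution function in dimension $d\geq4$, arXiv:2611.41064.
\bibitem{DT} N. Dietrich, W. Trutschnig, On differentiability and mass distributions of topologically typical multivariate Archimedean copulas, arXiv:2411.07113.
\bibitem{Erdos} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.
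\bibitem{GNZ} C. Genest, J. Ne\v{s}lehov\'a, J. Ziegel, Inference in multivariate Archimedean copula models, \emph{TEST} 20 (2011), 223--256.
\bibitem{GR} C. Genest, L.-P. Rivest, Statistical inference procedures for bivariate Archimedean copulas, \emph{J. Amer. Statist. Assoc.} 88 (1993), 1034--1043.
\bibitem{KDT} T. M. Kasper, N. Dietrich, W. Trutschnig, On convergence and mass distributions of multivariate Archimedean copulas and their interplay with the Williamson transform, arXiv:2210.11868. Results are cited with the numbering of the arXiv version.
\bibitem{Lazer} A. C. Lazer, The behavior of solutions of the differential equation $y'''+p(x)y'+q(x)y=0$, \emph{Pacific J. Math.} 17 (1966), 435--466.
\bibitem{MP} H. M. Mahmoud, B. Pittel, Analysis of the space of search trees under the random insertion algorithm, \emph{J. Algorithms} 10 (1989), 52--75.
\bibitem{MN} A. J. McNeil, J. Ne\v{s}lehov\'a, Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions, \emph{Ann. Statist.} 37 (2009), 3059--3097.
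\bibitem{ND} A. Neumann, T. Dickhaus, Non-parametric Archimedean generator estimation with implications for multiple testing, arXiv:1903.11371.
\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.
\bibitem{vdVW} A. W. van der Vaart, J. A. Wellner, Empirical processes indexed by estimated functions, arXiv:0709.1013.
\end{thebibliography}

\noindent\emph{Correction to the reference list:} the year of \cite{BGGR} is 1996.

\end{document}
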